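\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoalph}{Theorem}
\renewcommand{\thetheoalph}{\Alph{theoalph}}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\expansion}[1]{\langle #1 \rangle}
\newcommand{\partn}[1]{{\smallskip \noindent \textbf{#1.}}}

\begin{document}
\title[Doubling diagrams and logistic maps]{Doubling Bratteli diagrams and orbit equivalence classes of logistic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{orbit equivalence, Bratteli diagram, numeration scale, generalized odometer, logistic map}

\begin{abstract}
We give a short combinatorial proof that every minimal Cantor system is strong orbit equivalent to a numeration scale of a logistic map, and to the post-critical set of that map.
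This contains the theorem of Cortez and Rivera-Letelier on uniquely ergodic systems.
\end{abstract}
\maketitle

\section{Introduction}
This paper is about the orbit structures that occur in the logistic family
$$ f_\lambda : [0, 1] \to [0, 1], \qquad f_\lambda(x) = \lambda x (1 - x), \qquad \lambda \in (0, 4]. $$
By a \emph{minimal Cantor system} we mean a homeomorphism of a Cantor set all of whose orbits are dense.
Two such systems $(X, T)$ and $(X', T')$ are \emph{orbit equivalent} if some homeomorphism $h : X \to X'$ maps orbits onto orbits.
In that case there are integer valued functions~$a$ and~$b$ with $h(T(x)) = (T')^{a(x)}(h(x))$ and $h(T^{b(x)}(x)) = T'(h(x))$.
The systems are \emph{strong orbit equivalent} if~$h$ can be chosen so that each of~$a$ and~$b$ has at most one point of discontinuity.

Bruin, Keller and St.~Pierre~\cite{BruKelStP97} attached to each unimodal map with diverging kneading map a numeration scale, or generalized odometer, see~\S\ref{ss:kneading}.
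Cortez and Rivera-Letelier asked whether the natural extensions of these systems meet every orbit equivalence class~\cite[Question~4]{CorRiv10b}.
The main theorem of their paper~\cite{CorRiv12} says that they meet every uniquely ergodic class.
We give a simpler proof of that theorem, in which unique ergodicity plays no role.

\begin{theoalph}
\label{t:odometer}
For every minimal Cantor system $(X, T)$ there is $\lambda \in (0, 4]$ such that the generalized odometer associated to~$f_\lambda$ is a minimal homeomorphism of a Cantor set and is strong orbit equivalent to~$(X, T)$.
\end{theoalph}

A homeomorphism is conjugate to its natural extension.
So Theorem~\ref{t:odometer} contains the main theorem of~\cite{CorRiv12} and answers the question above in general.

The \emph{post-critical set}~$X_\lambda$ is the $\omega$-limit set of the critical point $c = 1/2$ under~$f_\lambda$.
A second form of the theorem in~\cite{CorRiv12} provides, for uniquely ergodic~$(X, T)$, a continuous orbit preserving map from~$X$ onto a minimal Cantor post-critical set, which is invertible away from the backward orbit of~$c$.
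With one more page of argument, our construction gives a homeomorphism.

\begin{theoalph}
\label{t:post-critical}
In Theorem~\ref{t:odometer} one can choose~$\lambda$ so that, in addition, the restriction of~$f_\lambda$ to~$X_\lambda$ is conjugate to the generalized odometer.
In particular, $(X_\lambda, f_\lambda)$ is a minimal Cantor system that is strong orbit equivalent to~$(X, T)$.
\end{theoalph}

This also settles the question in~\cite[\S1.1]{CorRiv12}, whether the natural extension of $(X_\lambda, f_\lambda)$ can be made orbit equivalent to~$(X, T)$.

The proof of Theorem~\ref{t:odometer} has two steps.
We take a Bratteli diagram of~$(X, T)$ and split vertices in two, so that each column of each transition matrix becomes at least twice the preceding column.
All this requires is that every large integer is a positive combination of~$N$ and $2N + 1$.
We then order the edges so that the words read at the vertices of a level are prefixes of a single word.
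These single words, without their first letters and written one after another, are the list of values of the desired kneading map.

\subsection{Notes and references}
The proof in~\cite{CorRiv12}, which is the only earlier one we know of, starts from the classification of orbit equivalence by dimension groups modulo infinitesimals~\cite[Theorem~2.2]{GioPutSka95}.
This replaces the system by a subgroup of the real line.
A diagram is then rebuilt from the subgroup by means of a Jacobi-Perron type algorithm, contraction estimates in the Hilbert metric, and a factorization into elementary matrices.
Rational subgroups and natural extensions are handled separately.
We avoid all of these steps by keeping the diagram that the system already has.
Besides the basic properties of the objects involved, the proof of Theorem~\ref{t:odometer} quotes only the existence of Bratteli-Vershik models and the admissibility criterion for kneading maps.
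Theorem~\ref{t:post-critical} also uses the factor map of~\cite{BruKelStP97}.

Several ideas are borrowed.
That generalized odometers have Bratteli-Vershik models is due to Bruin~\cite{Bru03}; see~\cite{OliYoo26} for a geometric account in the Fibonacci-like case.
Proposition~\ref{p:odometer} is a variant of Bruin's result, going from the diagram to the kneading map.
Our kneading maps are ``increasing modulo intervals'' in the sense of~\cite{CorRiv12}, and we check their admissibility as is done there.
Telescoping, splitting and reordering a diagram is a standard way to move inside a strong orbit equivalence class, see~\cite{CecDon26, CheDon25} and their references.
The use of two coprime multiplicities is familiar from multiple Rokhlin towers~\cite{Alp79}.
What we add is the doubling form of a diagram and the order built on it.

Unimodal maps that are homeomorphisms on their post-critical sets were constructed by Bruin in~\cite{Bru99}; see also~\cite{Bru11} and~\cite[\S2.5]{AlvCin26}.
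Separating points of a post-critical set through the position of the first non-zero digit is an idea found in~\cite[Lemma~11]{CorRiv10a}, although we do not use that lemma.

\subsection{Organization}
Background material is collected in~\S\ref{s:background}.
The first step of the proof is carried out in~\S\ref{s:doubling} and the second in~\S\ref{ss:odometer}, which ends with the proof of Theorem~\ref{t:odometer}.
Theorem~\ref{t:post-critical} is proved in~\S\ref{ss:post-critical}.

\section{Definitions and Background}
\label{s:background}
This section sets up notation and states the known results we rely on.
We write $\NN_0 = \{0, 1, 2, \ldots \}$ and, for integers $m \le n$, $[m, n] = \{ m, \ldots, n \}$.
All matrices have non-negative integer entries.
The $j$-th column of~$M$ is~$M(\cdot, j)$, and inequalities between columns are meant entry by entry.

\subsection{Bratteli-Vershik systems}
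\label{ss:Bratteli}
The facts in this subsection are from~\cite{HerPutSka92}.
A \emph{Bratteli diagram}~$B$ has finite vertex sets $V_0, V_1, \ldots$, called levels, with~$V_0$ consisting of a single root.
Its edges are given by \emph{transition matrices} $M_0, M_1, \ldots$ without zero rows or columns: there are $M_n(u, v)$ edges with source $u \in V_n$ arriving at $v \in V_{n + 1}$.
Let~$X_B$ be the compact space of infinite paths $x = (x_n)_{n \ge 0}$, where~$x_n$ is an edge from~$V_n$ to~$V_{n + 1}$.
Two paths are \emph{cofinal} if they agree from some index on.

To \emph{telescope}~$B$ is to group its matrices into consecutive blocks and replace each block by its product.
This changes neither~$X_B$ nor cofinality.
The diagram is \emph{simple} if some telescoping has strictly positive matrices.
If~$B$ is simple and~$X_B$ is infinite, then for every~$n$
\begin{equation}
\label{e:growth}
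\text{the least entry of } M_n \cdots M_m \text{ tends to infinity with } m.
\end{equation}
Indeed, once the matrices are strictly positive, infinitely many of them have all column sums at least~$2$, as otherwise~$X_B$ would be finite.

An \emph{order} on~$B$ is a choice, for each vertex~$v$ other than the root, of a linear order on the edges arriving at~$v$.
Paths from the root to~$v$ are then compared at the last edge where they differ.
We write~$r_n(x)$ for the number of paths smaller than $x_0 \cdots x_{n - 1}$, with $r_0 = 0$.
An order on a simple diagram is \emph{proper} if there is only one infinite path~$x_{\min}$ made of minimal edges, and only one infinite path~$x_{\max}$ made of maximal edges.
The \emph{Vershik map}~$T_B$ then sends~$x_{\max}$ to~$x_{\min}$.
In any other path, it replaces the first non-maximal edge by its successor and the earlier edges by minimal ones.
Thus, if~$x$ and~$y$ agree from the index~$n$ on, then
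\begin{equation}
\label{e:rank}
y = T_B^{r_n(y) - r_n(x)}(x).
\end{equation}

If~$X_B$ is infinite, then $(X_B, T_B)$ is a minimal Cantor system.
Its orbits are the cofinality classes, except that the two distinct classes of~$x_{\min}$ and~$x_{\max}$ together form one orbit.
Telescoping, with the induced order, does not change this system.

\begin{theorem}[\cite{HerPutSka92}, \S4]
\label{t:model}
Every minimal Cantor system is conjugate to the Vershik map of a properly ordered simple Bratteli diagram.
\end{theorem}

\subsection{Changing the order}
The next lemma is an elementary part of~\cite[Theorem~2.1]{GioPutSka95}.
We include the argument to make clear that no classification theorem is needed.

\begin{lemma}
\label{l:reordering}
Let~$B$ and~$B'$ be properly ordered simple diagrams with infinite path spaces.
Suppose that, ignoring the orders, both are telescopings of one diagram~$\widetilde{B}$.
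Then $(X_B, T_B)$ and $(X_{B'}, T_{B'})$ are strong orbit equivalent.
\end{lemma}
\begin{proof}
Identify both path spaces with $Y = X_{\widetilde{B}}$, and let $x'_{\min}$, $x'_{\max}$ be the extreme paths of~$B'$.
Telescope~$\widetilde{B}$ so that all entries of its matrices are at least~$2$, the paths $x_{\min}$, $x_{\max}$ have no common edge, and neither do $x'_{\min}$, $x'_{\max}$.
Choose $y, z \in Y$ with no common edge, such that~$y$ passes through the vertices of~$x_{\min}$ at even levels and through those of~$x'_{\min}$ at odd levels, and~$z$ does the same for~$x_{\max}$ and~$x'_{\max}$.

Cut paths into segments at the even levels.
By permuting segments that have the same endpoints, we get a homeomorphism of~$Y$ taking the pair $(x_{\min}, x_{\max})$ to $(y, z)$.
Cutting at the odd levels instead, we get one taking $(y, z)$ to $(x'_{\min}, x'_{\max})$.
Their composition~$h$, as well as~$h^{-1}$, sends paths that agree from the index~$n$ on to paths that agree from the index $n + 2$ on.
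Hence~$h$ maps orbits of~$T_B$ onto orbits of~$T_{B'}$.
Near each path other than the maximal one, a Vershik map changes only a bounded number of initial edges.
So~\eqref{e:rank} shows that the functions~$a$ and~$b$ associated to~$h$ are locally constant outside~$x_{\max}$.
\end{proof}

\subsection{Kneading maps and generalized odometers}
\label{ss:kneading}
In this subsection $Q : \NN_0 \to \NN_0$ is a map such that
\begin{equation}
\label{e:standing}
Q(0) = 0, \qquad Q(k) \le k - 1 \text{ for } k \ge 1, \qquad \lim_{k \to \infty} Q(k) = \infty.
\end{equation}
Put $S_0 = 1$ and $S_k = S_{k - 1} + S_{Q(k)}$ for $k \ge 1$.

Let~$\Omega_Q$ be the set of $\omega \in \{0, 1\}^{\NN_0}$ such that $j < Q(k + 1)$ whenever $j < k$ and $\omega_j = \omega_k = 1$.
By induction on~$m$, each $\omega \in \Omega_Q$ satisfies $\sum_{j < m} \omega_j S_j < S_m$.
For each $t \in \NN_0$ there is exactly one $\omega \in \Omega_Q$ with $\sum_k \omega_k S_k = t$, and it is denoted by~$\expansion{t}$.
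Truncating sequences shows that these points are dense in~$\Omega_Q$.
The map $\expansion{t} \mapsto \expansion{t + 1}$ extends to a continuous map~$T_Q$ of~$\Omega_Q$, see~\cite[Lemma~2]{BruKelStP97}.
The pair $(\Omega_Q, T_Q)$ is the \emph{generalized odometer} of~$Q$.

Given~$\lambda$, write $c_t = f_\lambda^t(c)$ and suppose $c_2 < c < c_1$.
Let~$D_1$ be the closed interval with endpoints~$c$ and~$c_1$.
If $c \notin D_t$, put $D_{t + 1} = f_\lambda(D_t)$.
Otherwise~$t$ is a \emph{cutting time}, and~$D_{t + 1}$ is the closed interval with endpoints~$c_{t + 1}$ and~$c_1$.
We say~$Q$ is the \emph{kneading map} of~$f_\lambda$ if the cutting times are exactly the numbers~$S_k$.
Then $(\Omega_Q, T_Q)$ is the generalized odometer \emph{associated to}~$f_\lambda$.

The following is the admissibility criterion for kneading maps, combined with the fullness of the logistic family.
A summary can be found in~\cite[\S\S2.3, 2.4]{CorRiv10a}.

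\begin{theorem}[\cite{Hof80, HofKel90, Bru95}]
\label{t:admissibility}
Suppose that~$Q$ satisfies~\eqref{e:standing} and that for every $k \ge 1$ we have, in the lexicographic order,
\begin{equation}
\label{e:admissibility}
\bigl( Q(k + j) \bigr)_{j \ge 1} \succeq \bigl( Q(Q(Q(k)) + j) \bigr)_{j \ge 1}.
\end{equation}
Then~$Q$ is the kneading map of~$f_\lambda$ for some $\lambda \in (0, 4]$.
\end{theorem}

The last result we quote is needed only for Theorem~\ref{t:post-critical}.

\begin{theorem}[\cite{BruKelStP97}, Theorem~1]
\label{t:factor}
If~$Q$ satisfies~\eqref{e:standing} and is the kneading map of~$f_\lambda$, then there is a continuous surjection $\pi : \Omega_Q \to X_\lambda$ such that $\pi \circ T_Q = f_\lambda \circ \pi$ and $\pi(\expansion{t}) = c_t$ for all $t \in \NN_0$.
\end{theorem}

\section{Doubling diagrams}
\label{s:doubling}
Call a matrix~$M$ \emph{doubling} if all its entries are at least~$3$ and its consecutive columns satisfy
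$$ M(\cdot, j + 1) \ge 2 M(\cdot, j). $$
This property is preserved by multiplication on the left by a strictly positive matrix.
A \emph{doubling diagram} is a Bratteli diagram, with an enumeration of each level, all of whose transition matrices are doubling.
Such a diagram is simple and has an infinite path space.
The aim of this section is the following.

\begin{proposition}
\label{p:doubling}
For every minimal Cantor system $(X, T)$ there is a doubling diagram whose Vershik map, for any proper order, is strong orbit equivalent to~$(X, T)$.
\end{proposition}

The proof rests on a factorization of matrices.

\begin{lemma}
\label{l:splitting}
Let~$A$ be a strictly positive matrix with~$m$ columns.
There are an $m \times 2m$ matrix~$P$ without zero rows or columns, and a number~$L$, such that:
\begin{enumerate}
\item[1.] $AP$ is doubling;
\item[2.] every matrix~$A'$ with~$m$ rows and all entries greater than~$L$ is of the form~$PC$, with~$C$ strictly positive.
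\end{enumerate}
\end{lemma}
\begin{proof}
Let~$K$ be the largest entry of~$A$ and put $N_i = (6K)^i$.
Let the non-zero entries of~$P$ be
$$ P(i, 2i - 1) = N_i \quad \text{and} \quad P(i, 2i) = 2N_i + 1, \qquad i \in [1, m]. $$
The columns of~$AP$ are
$$ N_1 A(\cdot, 1), \ (2N_1 + 1) A(\cdot, 1), \ N_2 A(\cdot, 2), \ (2N_2 + 1) A(\cdot, 2), \ \ldots $$
Since $2(2N_i + 1)K \le N_{i + 1}$, this matrix is doubling.

Put $L = N_m(2N_m + 1)$.
Given an entry $A'(i, j) > L$, let $s \in [1, N_i]$ be congruent to it modulo~$N_i$.
Then $A'(i, j) = r N_i + s(2N_i + 1)$ for an integer $r \ge 1$.
Put $C(2i - 1, j) = r$ and $C(2i, j) = s$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:doubling}]
Take a diagram for~$(X, T)$ as in Theorem~\ref{t:model}.
By~\eqref{e:growth} we can telescope it, one block at a time, to strictly positive matrices $A_0, A_0', A_1, A_1', \ldots$ such that the entries of~$A_n'$ exceed the number~$L$ that Lemma~\ref{l:splitting} gives for~$A_n$.
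Then $A_n' = P_n C_n$, with~$A_n P_n$ doubling and~$C_n$ strictly positive.
The diagram with matrices
$$ A_0, \ P_0, \ C_0, \ A_1, \ P_1, \ C_1, \ \ldots $$
telescopes to $A_0, A_0', A_1, A_1', \ldots$, and also to the doubling diagram
$$ A_0 P_0, \quad C_0 (A_1 P_1), \quad C_1 (A_2 P_2), \quad \ldots $$
Now apply Lemma~\ref{l:reordering}.
\end{proof}

\section{Generalized odometers and post-critical sets}
\label{s:realization}
Throughout this section~$B$ is a doubling diagram, with levels~$V_n$ and matrices~$M_n$.
In~\S\ref{ss:odometer} we order~$B$ so that its Vershik map is the generalized odometer of a logistic map.
In~\S\ref{ss:post-critical} we show that this odometer projects injectively to the post-critical set.

\subsection{Reading a kneading map from the diagram}
\label{ss:odometer}
To order the edges arriving at $v \in V_{n + 1}$, it suffices to list their sources from the smallest edge to the largest.
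This list is a word~$w(v)$ in which each letter $u \in V_n$ occurs $M_n(u, v)$ times.
For the first vertex of~$V_{n + 1}$, choose any such word that begins with the last vertex of~$V_n$.
If~$v'$ is the vertex following~$v$, then $M_n(\cdot, v') \ge 2M_n(\cdot, v)$, so we can choose
$$ w(v') = w(v) \, z \, w(v) $$
for a suitable, possibly empty, word~$z$.
The words of a level have strictly increasing lengths, all at least~$3$, and \emph{each of them is both a prefix and a suffix of the longest one}.
In particular, the minimal edges arriving at~$V_{n + 1}$ have a common source, and so do the maximal ones.
Hence the order is proper.

Next we rename the vertices by integers.
The root is $q_0 = 0$.
If~$V_n$ has been renamed and~$q_n$ is its last vertex, give $v \in V_{n + 1}$ the name $q_n + |w(v)| - 1$, where $|w(v)|$ is the length of~$w(v)$.
Thus $V_n \subset I_n$, where
$$ I_0 = \{ 0 \} \quad \text{and} \quad I_{n + 1} = [q_n + 1, q_{n + 1}]. $$
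Put $Q(0) = 0$, and let the values of~$Q$ on~$I_{n + 1}$ be the successive letters of~$w(q_{n + 1})$ after the first.
By the prefix property, for every $v \in V_{n + 1}$,
\begin{equation}
\label{e:word}
w(v) = q_n \ Q(q_n + 1) \ Q(q_n + 2) \ \cdots \ Q(v).
\end{equation}

For example, let $M_0 = \bigl( \begin{smallmatrix} 3 & 7 \end{smallmatrix} \bigr)$ and $M_1 = \bigl( \begin{smallmatrix} 3 & 7 \\ 3 & 6 \end{smallmatrix} \bigr)$.
Then $V_1 = \{2, 6\}$ and~$Q$ vanishes on $[1, 6]$.
Choosing the words $666222$ and $666222\,2\,666222$ gives $V_2 = \{11, 18\}$, and the values of~$Q$ on $[7, 18]$ are $6, 6, 2, 2, 2, 2, 6, 6, 6, 2, 2, 2$.

\begin{proposition}
\label{p:odometer}
The map~$Q$ satisfies~\eqref{e:standing} and is the kneading map of a logistic map.
Moreover, $(X_B, T_B)$ is conjugate to $(\Omega_Q, T_Q)$.
\end{proposition}
\begin{proof}
We check admissibility in Part~1, define an embedding $\Phi : X_B \to \Omega_Q$ in Part~2, and show that it is a conjugacy in Part~3.

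\partn{1}
We have $Q(I_{n + 1}) \subset I_n$ for all~$n$, which gives~\eqref{e:standing}.
Let $k \in I_n$ with $n \ge 1$, and put $\ell = Q(Q(k))$.
If $n \ge 2$, then
$$ Q(\ell + 1) \le \ell \le q_{n - 2} < Q(k + 1). $$
If $n = 1$, then $\ell = 0$, and the two sides of~\eqref{e:admissibility} begin with exactly $q_1 - k$ and~$q_1$ zeros, respectively.
In both cases~\eqref{e:admissibility} holds, so Theorem~\ref{t:admissibility} applies.

\partn{2}
Label the edges arriving at $v \in V_{n + 1}$ by $q_n, q_n + 1, \ldots, v$, in increasing order.
For $x \in X_B$, let~$k_n$ be the label of~$x_n$ and~$v_n$ its source.
By~\eqref{e:word},
$$ v_n = q_n \ \text{ if } k_n = q_n, \qquad v_n = Q(k_n) \ \text{ if } k_n > q_n. $$
So the labels determine the vertices of~$x$, and hence~$x$ itself.
Let $\Phi(x) \in \{0, 1\}^{\NN_0}$ be the indicator function of the set
$$ \{ k_n - 1 : n \ge 0, \ k_n > q_n \}. $$
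The restriction of~$\Phi(x)$ to $[q_n, q_{n + 1} - 1]$ and the label~$k_n$ determine each other, so~$\Phi$ is continuous and injective.
If $m < n$ and $k_n > q_n$, then
$$ k_m - 1 < v_{m + 1} \le v_n = Q(k_n). $$
This says that $\Phi(x) \in \Omega_Q$.

\partn{3}
By the definition of~$S_k$, for $k \in [q_n, q_{n + 1}]$ we have
$$ S_{q_n} + S_{Q(q_n + 1)} + \cdots + S_{Q(k)} = S_k. $$
With~\eqref{e:word}, this shows by induction on the level that there are~$S_v$ paths from the root to~$v$, and that~$S_k$ of them end with an edge of label at most~$k$.
Hence $r_{n + 1}(x) - r_n(x)$ equals~$S_{k_n - 1}$ if $k_n > q_n$, and~$0$ otherwise.
Therefore
$$ \sum_{k \ge 0} \Phi(x)_k S_k = \lim_{n \to \infty} r_n(x). $$
For $x = T_B^t(x_{\min})$ with $t \ge 0$ the limit is~$t$, so $\Phi(T_B^t(x_{\min})) = \expansion{t}$.
The points $T_B^t(x_{\min})$ are dense in the compact space~$X_B$, and the points~$\expansion{t}$ are dense in~$\Omega_Q$.
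Thus~$\Phi$ is a homeomorphism onto~$\Omega_Q$ and $\Phi \circ T_B = T_Q \circ \Phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:odometer}]
Apply Proposition~\ref{p:odometer} to the diagram given by Proposition~\ref{p:doubling}.
\end{proof}

\subsection{Injectivity of the projection to the post-critical set}
\label{ss:post-critical}
Keep the notation of~\S\ref{ss:odometer}.
Let~$f_\lambda$ have kneading map~$Q$, let~$\pi$ be given by Theorem~\ref{t:factor}, and put $\psi = \pi \circ \Phi$.
Then $\psi : X_B \to X_\lambda$ is a continuous surjection with $\psi \circ T_B = f_\lambda \circ \psi$.

\begin{proposition}
\label{p:injective}
The map~$\psi$ is injective.
\end{proposition}

For $x \in X_B$ let $p_n(x) = k_n - q_n$ be the number of edges smaller than~$x_n$.
Let~$U_n$ be the set of paths with $p_0 = \cdots = p_{n - 1} = 0$, so that $U_0 = X_B$.
We will recover the visits of an orbit to these sets from its itinerary, using the following lemma.

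\begin{lemma}
\label{l:side}
The critical point is not periodic.
Furthermore, for $x \in U_n$ the number $\delta_n(x) = (-1)^n (\psi(x) - c)$ satisfies
$$ \delta_n(x) \ge 0 \ \text{ if } p_n(x) = 1, \qquad \delta_n(x) \le 0 \ \text{ if } p_n(x) \ge 2. $$
\end{lemma}
\begin{proof}
For $1 \le t \le S_{Q(k + 1)}$ the interval~$D_{S_k + t}$ has endpoints~$c_{S_k + t}$ and~$c_t$, and it contains~$c$ exactly when $t = S_{Q(k + 1)}$.
As~$Q$ is unbounded, $c_t \neq c$ for all $t \ge 1$.
It also follows that the sign~$\varepsilon_t$ of $c_t - c$ satisfies
$$ \varepsilon_{S_k + t} = \varepsilon_t \ \text{ for } 1 \le t < S_{Q(k + 1)}, \qquad \varepsilon_{S_{k + 1}} = - \varepsilon_{S_{Q(k + 1)}}. $$
Since $\varepsilon_1 = 1$ and $Q(I_{m + 1}) \subset I_m$, the second relation gives $\varepsilon_{S_k} = (-1)^m$ for $k \in I_m$.
By the first relation, if~$\expansion{t}$ has more than one~$1$, then deleting the last one does not change~$\varepsilon_t$.
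So $\varepsilon_t = (-1)^m$ whenever the position of the first~$1$ of~$\expansion{t}$ belongs to~$I_m$.

If $x \in U_n$ and $p_n(x) \ge 1$, then the first~$1$ of~$\Phi(x)$ is at the position $q_n + p_n(x) - 1$.
This belongs to~$I_n$ if $p_n(x) = 1$, and to~$I_{n + 1}$ if $p_n(x) \ge 2$.
This proves the inequalities on the forward orbit of~$x_{\min}$.
They extend to all~$x$ by continuity, because that orbit is dense and the conditions on~$x$ are open.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:injective}]
Suppose $\psi(x) = \psi(x')$.
The forward orbit of this point meets~$c$ at most once, and~$T_B$ is injective.
So, replacing~$x$ and~$x'$ by their images under an iterate of~$T_B$, we can assume that it never meets~$c$.
Then the inequalities of Lemma~\ref{l:side} are strict along the forward orbits of~$x$ and~$x'$.

\partn{1}
We show by induction on~$n$ that these two forward orbits visit~$U_n$ at the same times.
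This is trivial for $n = 0$.
From one visit to~$U_n$ to the next, $p_n$ increases by one, unless the edge of index~$n$ is maximal, in which case~$p_n$ returns to~$0$.
The visits to~$U_{n + 1}$ are those with $p_n = 0$.
We claim that a visit to~$U_n$ is a visit to~$U_{n + 1}$ if and only if, at the next two visits to~$U_n$, the function~$\delta_n$ is first positive and then negative.

If $p_n = 0$, then the next two values of~$p_n$ are~$1$ and~$2$, since all words have length at least~$3$.
So the signs are as claimed.
If $p_n \ge 1$, then either the next value is at least~$2$ and the first sign is negative, or the next two values are~$0$ and~$1$ and the second sign is positive.
This proves the claim.
Since~$\delta_n$ takes the same values along both orbits, the induction step follows.

\partn{2}
Let~$g_n$ be the number of edges greater than~$x_n$.
Counting positive times only, $g_n$ is the number of visits of the orbit of~$x$ to~$U_n$ strictly before its first visit to~$U_{n + 1}$.
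By Part~1, there are also~$g_n$ edges greater than~$x_n'$.
By the suffix property, the source of each of~$x_n$ and~$x_n'$ is the $(g_n + 1)$-th letter from the right of~$w(q_{n + 1})$.
This holds for every~$n$, so~$x$ and~$x'$ pass through the same vertices.
Thus~$x_n$ and~$x_n'$ arrive at the same vertex and have the same number of edges above them, so they are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:post-critical}]
Let~$B$ be given by Proposition~\ref{p:doubling}, and let~$Q$ and~$\lambda$ be given by Proposition~\ref{p:odometer}.
By Proposition~\ref{p:injective} and compactness, $\psi$ is a homeomorphism.
So $(X_B, T_B)$, $(\Omega_Q, T_Q)$ and $(X_\lambda, f_\lambda)$ are conjugate, and the first of them is strong orbit equivalent to~$(X, T)$.
\end{proof}

\end{document}
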